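\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Monotonicity for fractional semilinear equations]{A short proof of the monotonicity relations for fractional semilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Lin's theorem for the equation $(-\Delta)^su+qu^m=0$: two bounded potentials are ordered if and only if the $m$-th derivatives of their Dirichlet-to-Neumann maps are ordered. The proof invokes no unique continuation theorem and no regularity theory. It uses the weak maximum principle and explicit exterior data whose fractional Laplacians converge to an exponential inside the domain. The argument works on every bounded open set, in any dimension $n\geq1$.
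\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec 1}

In this note we simplify the proof of the main theorem of Lin \cite{Lin22} on monotonicity for fractional semilinear equations. The setting is the following. Let $\Omega\subset\R^n$, $n\geq1$, be a nonempty bounded open set, let $0<s<1$, and let $m\geq2$ be an integer. All functions are real valued. For $q\in L^\infty(\Omega)$ consider
\begin{equation}\label{main}
\begin{cases}
(-\Delta)^su+qu^m=0&\text{in }\Omega,\\
u=f&\text{in }\Omega_e:=\R^n\setminus\overline\Omega.
\end{cases}
\end{equation}
Here $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$. On test functions it is given by
\begin{equation}\label{PV}
(-\Delta)^su(x)=c_{n,s}\,\mathrm{P.V.}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,\qquad c_{n,s}>0.
\end{equation}
For small $f\in C_c^\infty(\Omega_e)$ there is a unique small solution $u_f$ (see Section \ref{Sec 2}). The \emph{Dirichlet-to-Neumann} (DN) map and its $m$-th derivative at zero are
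\[
\Lambda_qf:=(-\Delta)^su_f\big|_{\Omega_e},\qquad
(D^m\Lambda_q)_0(g,\dots,g):=\p_\eps^m\big|_{\eps=0}\Lambda_q(\eps g).
\]

The recovery of a potential from exterior data was first studied by Ghosh, Salo and Uhlmann \cite{GSU20} for the linear equation. For that equation, Harrach and Lin \cite{HL19,HL20} characterized the order of potentials through the DN maps. Differentiating a nonlinear DN map is the \emph{higher order linearization} method of \cite{FO20,LLLS21}, which was applied to fractional equations in \cite{LL20}. These two lines of work meet in \cite{Lin22}.

As in \cite[Definition 3.1]{Lin22}, we write $(D^m\Lambda_{q_1})_0\geq(D^m\Lambda_{q_2})_0$ if
\begin{equation}\label{order}
\big\langle[(D^m\Lambda_{q_1})_0-(D^m\Lambda_{q_2})_0](g,\dots,g),h\big\rangle\geq0
\end{equation}
holds for all $g,h\in C_c^\infty(\Omega_e)$ such that
\[
h=g\quad\text{when $m$ is odd},\qquad h\geq0\quad\text{when $m$ is even}.
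\]

\begin{thm}[If-and-only-if monotonicity]\label{Thm main}
Let $\Omega\subset\R^n$, $n\geq1$, be a nonempty bounded open set, let $0<s<1$, and let $m\geq2$ be an integer. For all $q_1,q_2\in L^\infty(\Omega)$,
\[
q_1\geq q_2\ \text{a.e. in }\Omega\quad\text{if and only if}\quad(D^m\Lambda_{q_1})_0\geq(D^m\Lambda_{q_2})_0.
\]
\end{thm}

For domains with $C^{1,1}$ boundary this is \cite[Theorem 1.1]{Lin22}. The proof given there solves \eqref{main} with the boundary H\"older estimate of \cite{ROS14}. It then obtains Runge approximation in $L^a(\Omega)$ by duality, from $L^p$ estimates for the Dirichlet problem and the unique continuation theorem of \cite{GSU20,CMR20}. Finally it constructs localized potentials and, for even $m$, applies the strong maximum principle. An elementary proof of unique continuation is now available \cite{BS26}, but substituting it leaves the other steps in place.

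Our proof is direct. On $\Omega$, the $s$-harmonic function with exterior value $g$ equals $GKg$. Here $Kg=-(-\Delta)^sg|_{\overline\Omega}$ is an explicit integral, and $G$ is the Green operator. We prove two facts.
\begin{itemize}
\item[(i)] $G$ preserves order and is bounded on $L^\infty(\Omega)$. This takes one truncation.
\item[(ii)] Each exponential $e^{x\cdot\xi}$ is a uniform limit of functions $Kg$. We apply $\Delta^k$ to a fixed bump, move it to a distance of order $k$, and use $(1-t/k)^{-k}\to e^t$.
\end{itemize}
By (ii), the range of $K$ is dense in $C(\overline\Omega)$. Every $\varphi\in C_c^\infty(\Omega)$ equals $G((-\Delta)^s\varphi)$, so by (i) it is a \emph{uniform} limit of $s$-harmonic functions. Uniform limits pass through the powers that appear in \eqref{order}, and the theorem follows.

\begin{rmk}
Several ingredients come from earlier work.
\begin{itemize}
\item[(a)] The density of the range of $K$ is not a new fact. It is dual to a uniqueness theorem going back to Riesz \cite{Rie38}. Approximation by $s$-harmonic functions was discovered in \cite{DSV17}.
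\item[(b)] The argument closest to (ii) is Krylov's \cite{Kry19}, and the use of iterated Laplacians of a Riesz kernel is his. He proves $C^k$ density on a ball by passing from these through a power series, a parameter integral, polynomials and Gaussians. The proofs in \cite{IM20,BS26} instead use mixed derivatives of the kernel to generate polynomials in $x/|x|^2$. Here a single limit, \eqref{limit}, replaces those steps. We have not seen it used for this purpose.
\item[(c)] The factorization $GK$ and the comparison argument of Lemma \ref{Lem positive} appear in \cite[Section 2]{HL26}. The truncation in Lemma \ref{Lem Green} is Stampacchia's classical device, and Proposition \ref{Prop linearization} follows the scheme of \cite{LLLS21,Lin22}. We prove all of these in full.
\end{itemize}
\end{rmk}

Apart from the basic description of $H^s(\R^n)$, the tools we quote are the Riesz representation theorem, the inverse function theorem and the Stone--Weierstrass theorem.

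Section \ref{Sec 2} solves \eqref{main} and computes $(D^m\Lambda_q)_0$. Section \ref{Sec 3} proves the forward implication and the approximation theorem. Section \ref{Sec 4} proves the converse and records two consequences. Appendix \ref{App}, which is not needed for Theorem \ref{Thm main}, treats measurements on an arbitrary exterior open set.

\section{Preliminaries}\label{Sec 2}

\subsection{Function spaces}
Put
\[
\E(u,w):=\frac{c_{n,s}}2\iint_{\R^n\times\R^n}\frac{(u(x)-u(y))(w(x)-w(y))}{|x-y|^{n+2s}}\,dx\,dy.
\]
Then $H^s(\R^n)$ is the Hilbert space of $u\in L^2(\R^n)$ with $\E(u,u)<\infty$, with squared norm $\norm{u}_{L^2}^2+\E(u,u)$. On this space $\E(u,w)=\langle(-\Delta)^su,w\rangle$; see \cite[Section 3]{DNPV12}. For $\varphi\in C_c^\infty(\R^n)$, the function $(-\Delta)^s\varphi$ is bounded and continuous, because its Fourier transform is integrable.

We work in the closed subspace
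\[
V:=\{w\in H^s(\R^n):\ w=0\text{ a.e. outside }\Omega\}.
\]
Given $f\in C_c^\infty(\Omega_e)$, a \emph{solution} of \eqref{main} is a bounded function $u\in f+V$ such that
\[
\E(u,\psi)+\int_\Omega qu^m\psi\,dx=0\quad\text{for all }\psi\in V.
\]
If $\p\Omega$ is Lipschitz, then $V$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$ \cite[Theorem 3.29]{McL00}, so this is the usual notion of bounded weak solution.

\subsection{The exterior Dirichlet problem}

\begin{lem}[The Green operator]\label{Lem Green}
For each $F\in L^\infty(\Omega)$ there is a unique $GF\in V$ such that
\[
\E(GF,\psi)=\int_\Omega F\psi\,dx\quad\text{for all }\psi\in V.
\]
The linear map $G$ is bounded from $L^\infty(\Omega)$ to $V$ and to $L^\infty(\Omega)$, and $F\leq0$ implies $GF\leq0$.
\end{lem}

\begin{proof}
Let $d=\operatorname{diam}\Omega$ and $\kappa=c_{n,s}\int_{|z|>d}|z|^{-n-2s}\,dz\in(0,\infty)$. Let $w\in V$, and let $\psi$ be either $w$ or $(w-t)_+$ with $t\geq0$. Then $\psi$ is a nondecreasing Lipschitz function of $w$ that vanishes where $w$ does. Hence $\psi\in V$, and the integrand of $\E(w,\psi)$ is nonnegative. Keep only the pairs with $|x-y|>d$. For these $w(x)\psi(y)=w(y)\psi(x)=0$, so
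\begin{equation}\label{coercive}
\E(w,\psi)\geq\kappa\int_\Omega w\psi\,dx.
\end{equation}

The case $\psi=w$ shows that $\E$ is an equivalent inner product on $V$. The Riesz representation theorem then gives the bounded map $G:L^\infty(\Omega)\to V$.

Now suppose $F\leq\kappa t$ with $t\geq0$, and take $w=GF$ and $\psi=(w-t)_+$. By \eqref{coercive},
\[
\kappa\int_\Omega\psi^2\,dx=\kappa\int_\Omega(w-t)\psi\,dx\leq\int_\Omega(F-\kappa t)\psi\,dx\leq0,
\]
so $GF\leq t$. The choice $t=0$ gives the last assertion. The choice $t=\norm{F}_{L^\infty}/\kappa$, applied to $\pm F$, gives $\norm{GF}_{L^\infty}\leq\norm{F}_{L^\infty}/\kappa$.
\end{proof}

For $g\in C_c^\infty(\Omega_e)$ define $Kg\in C(\overline\Omega)$ and $v_g\in g+V$ by
\begin{equation}\label{vg}
Kg(x):=c_{n,s}\int_{\R^n}\frac{g(y)}{|x-y|^{n+2s}}\,dy,\qquad v_g:=g+GKg.
\end{equation}
By \eqref{PV}, $(-\Delta)^sg=-Kg$ on $\Omega$, so $\E(v_g,\psi)=0$ for all $\psi\in V$. Thus $v_g$ is the $s$-harmonic function in $\Omega$ with exterior value $g$. It is bounded, and $v_g=GKg$ on $\Omega$. Uniqueness in Lemma \ref{Lem Green} also gives
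\begin{equation}\label{test}
\varphi=G\big((-\Delta)^s\varphi|_\Omega\big)\quad\text{for all }\varphi\in C_c^\infty(\Omega).
\end{equation}

\begin{prop}[Well-posedness and linearization]\label{Prop linearization}
Let $q\in L^\infty(\Omega)$. There is a neighborhood $\mathcal U$ of $0$ in $L^\infty(\Omega)$ with the following property. For each $g\in C_c^\infty(\Omega_e)$ and all sufficiently small $|\eps|$, problem \eqref{main} with $f=\eps g$ has exactly one solution $u_{\eps g}$ with $u_{\eps g}|_\Omega\in\mathcal U$. The map $\eps\mapsto u_{\eps g}\in H^s(\R^n)$ is smooth, and for all $h\in C_c^\infty(\Omega_e)$,
\begin{equation}\label{identity}
\big\langle(D^m\Lambda_q)_0(g,\dots,g),h\big\rangle=m!\int_\Omega q\,v_g^mv_h\,dx.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{Lem Green}, a bounded function $u$ solves \eqref{main} with $f=\eps g$ exactly when
\begin{equation}\label{fixed}
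u=\eps v_g-G(qu^m).
\end{equation}
Outside $\Omega$ this says $u=\eps g$. Inside it says $\Phi(u|_\Omega)=\eps v_g|_\Omega$, where $\Phi(U):=U+G(qU^m)|_\Omega$. The map $\Phi$ is a continuous polynomial on $L^\infty(\Omega)$ with $\Phi(0)=0$ and $\Phi'(0)=I$. By the inverse function theorem, it maps a neighborhood $\mathcal U$ of $0$ diffeomorphically onto a neighborhood of $0$. This gives existence and uniqueness. It also shows that $u_{\eps g}|_\Omega=\eps v_g+O(\eps^2)$ is smooth in $\eps$ with values in $L^\infty(\Omega)$. Smoothness in $H^s(\R^n)$ follows from \eqref{fixed}.

For $F\in L^\infty(\Omega)$ we have $\E(GF,v_h)=0$, so
\[
-\E(GF,h)=\E(GF,GKh)=\int_\Omega Fv_h\,dx.
\]
Taking $F=qu_{\eps g}^m$ and using \eqref{fixed}, we get
\begin{align*}
\langle\Lambda_q(\eps g),h\rangle=\E(u_{\eps g},h)
&=\eps\,\E(v_g,h)+\int_\Omega qu_{\eps g}^mv_h\,dx\\
&=\eps\,\E(v_g,h)+\eps^m\int_\Omega qv_g^mv_h\,dx+O(\eps^{m+1}).
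\end{align*}
The left side is smooth in $\eps$, and its $m$-th Taylor coefficient gives \eqref{identity}.
\end{proof}

The solution used in \cite{Lin22} is $O(\eps)$ in the supremum norm. By uniqueness it agrees with $u_{\eps g}$ for small $\eps$, so $(D^m\Lambda_q)_0$ is the same object in both papers.

\section{Monotonicity and uniform approximation}\label{Sec 3}

\subsection{Monotonicity relations}

\begin{lem}[Positivity]\label{Lem positive}
If $h\in C_c^\infty(\Omega_e)$, $h\geq0$ and $h\not\equiv0$, then $v_h>0$ a.e. in $\Omega$.
\end{lem}

\begin{proof}
The function $Kh$ has a positive minimum on $\overline\Omega$. So for each $\varphi\in C_c^\infty(\Omega)$ there is $C>0$ with $(-\Delta)^s\varphi\leq CKh$ on $\Omega$. Applying $G$ and \eqref{test} gives $\varphi\leq Cv_h$ a.e. in $\Omega$. We may take $\varphi=1$ on any given compact subset of $\Omega$, and the claim follows.
\end{proof}

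By \eqref{identity}, inequality \eqref{order} is the same as
\begin{equation}\label{order2}
\int_\Omega(q_1-q_2)\,v_g^mv_h\,dx\geq0.
\end{equation}
If $m$ is odd and $h=g$, then $v_g^mv_h=v_g^{m+1}\geq0$. If $m$ is even and $h\geq0$, then $v_g^mv_h\geq0$ by Lemma \ref{Lem positive}. Therefore
\begin{equation}\label{forward}
q_1\geq q_2\ \text{a.e. in }\Omega\quad\text{implies}\quad(D^m\Lambda_{q_1})_0\geq(D^m\Lambda_{q_2})_0.
\end{equation}

\subsection{Uniform approximation by $s$-harmonic functions}

\begin{lem}[Exponentials]\label{Lem exp}
For each $\xi\in\R^n\setminus\{0\}$ there are $g_k\in C_c^\infty(\Omega_e)$ such that $Kg_k(x)\to e^{x\cdot\xi}$ uniformly on $\overline\Omega$.
\end{lem}

\begin{proof}
Put $p_k=n+2s+2k$. For $z\neq0$ we have $\Delta|z|^{-p}=p(p+2-n)|z|^{-p-2}$, and hence
\begin{equation}\label{iterate}
\Delta^k|z|^{-n-2s}=b_k|z|^{-p_k}\quad\text{with }b_k>0.
\end{equation}
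Choose $\rho\in C_c^\infty(\R^n)$ with $\int\rho(z)e^{-z\cdot\xi}\,dz=1$, and set
\[
y_k=\frac{p_k\,\xi}{|\xi|^2},\qquad g_k(y)=\frac{|y_k|^{p_k}}{c_{n,s}\,b_k}\,(\Delta^k\rho)(y-y_k).
\]
Since $|y_k|\to\infty$, the set $y_k+\operatorname{supp}\rho$ lies in $\Omega_e$ for large $k$. For such $k$ and $x\in\overline\Omega$, integration by parts and \eqref{iterate} give
\[
Kg_k(x)=\int_{\R^n}\rho(z)\left(\frac{|x-z-y_k|}{|y_k|}\right)^{-p_k}dz.
\]
Uniformly for $\zeta$ in bounded sets,
\begin{equation}\label{limit}
\left(\frac{|\zeta-y_k|}{|y_k|}\right)^{-p_k}
=\left(1-\frac{2\,\zeta\cdot\xi}{p_k}+\frac{|\zeta|^2|\xi|^2}{p_k^2}\right)^{-p_k/2}\longrightarrow e^{\zeta\cdot\xi}.
\end{equation}
With $\zeta=x-z$, we obtain $Kg_k(x)\to\int\rho(z)e^{(x-z)\cdot\xi}\,dz=e^{x\cdot\xi}$ uniformly on $\overline\Omega$.
\end{proof}

\begin{thm}[Uniform Runge approximation]\label{Thm Runge}
For each $\varphi\in C_c^\infty(\Omega)$ there are $g_j\in C_c^\infty(\Omega_e)$ such that $v_{g_j}\to\varphi$ in $L^\infty(\Omega)$.
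\end{thm}

\begin{proof}
The closure of the range of $K$ in $C(\overline\Omega)$ is a linear space. By Lemma \ref{Lem exp} it contains $e^{x\cdot\xi}$ for $\xi\neq0$, and so also for $\xi=0$. These exponentials span an algebra that contains $1$ and separates points. By the Stone--Weierstrass theorem, the range of $K$ is dense.

Choose $g_j$ with $Kg_j\to(-\Delta)^s\varphi$ uniformly on $\overline\Omega$. By Lemma \ref{Lem Green} and \eqref{test},
\[
v_{g_j}|_\Omega=GKg_j\longrightarrow G\big((-\Delta)^s\varphi|_\Omega\big)=\varphi\quad\text{in }L^\infty(\Omega).\qedhere
\]
\end{proof}

\section{Converse monotonicity, inclusion detection, and stability}\label{Sec 4}

\subsection{Converse monotonicity}

\begin{proof}[Proof of Theorem \ref{Thm main}]
One implication is \eqref{forward}. For the other, assume $(D^m\Lambda_{q_1})_0\geq(D^m\Lambda_{q_2})_0$. Fix a nonzero $h\geq0$ in $C_c^\infty(\Omega_e)$, and put
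\[
(r,\ell)=\begin{cases}
(q_1-q_2,\ m+1)&\text{if $m$ is odd},\\
((q_1-q_2)v_h,\ m)&\text{if $m$ is even}.
\end{cases}
\]
Then $r\in L^\infty(\Omega)$, and by Lemma \ref{Lem positive} it suffices to show that $r\geq0$ a.e.

By \eqref{order2}, $\int_\Omega r\,v_g^\ell\,dx\geq0$ for all $g\in C_c^\infty(\Omega_e)$. Theorem \ref{Thm Runge} then gives
\[
\int_\Omega r\varphi^\ell\,dx\geq0\quad\text{for all }\varphi\in C_c^\infty(\Omega).
\]
Let $A=\{r<0\}$, and choose $\varphi_j\in C_c^\infty(\Omega)$ with $0\leq\varphi_j\leq1$ and $\varphi_j\to\chi_A$ a.e. Dominated convergence gives $\int_Ar\,dx\geq0$. Hence $A$ has measure zero.
\end{proof}

\subsection{Inclusion detection and Lipschitz stability}
Theorems 1.2 and 1.3 of \cite{Lin22} now follow, on any bounded open set, because \eqref{identity} is linear in $q$. For measurable $C\subset\Omega$, define the testing operator $T_C$ by $\langle T_C(g,\dots,g),h\rangle=\int_Cv_g^mv_h\,dx$.

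\begin{cor}[Inclusion detection]
Let $q,q_0\in L^\infty(\Omega)$. Then $q=q_0$ a.e. in $\Omega\setminus C$ if and only if there is $\alpha>0$ such that
\[
-\alpha T_C\leq(D^m\Lambda_q)_0-(D^m\Lambda_{q_0})_0\leq\alpha T_C.
\]
\end{cor}

\begin{proof}
By \eqref{identity} and Theorem \ref{Thm main}, the two inequalities are equivalent to $m!\,|q-q_0|\leq\alpha\chi_C$ a.e.
\end{proof}

\begin{cor}[Lipschitz stability]
Let $\Q\subset L^\infty(\Omega)$ be a subspace of finite dimension $N\geq1$. There are $c_0>0$ and $g_j,h_j\in C_c^\infty(\Omega_e)$, $1\leq j\leq N$, of unit $H^s$ norm, such that for all $q_1,q_2\in\Q$,
\[
\max_{1\leq j\leq N}\big|\big\langle[(D^m\Lambda_{q_1})_0-(D^m\Lambda_{q_2})_0](g_j,\dots,g_j),h_j\big\rangle\big|\geq c_0\norm{q_1-q_2}_{L^\infty(\Omega)}.
\]
\end{cor}

\begin{proof}
Consider the linear functionals of $q$ given by \eqref{identity}, with $g$ and $h$ of unit norm. If all of them vanish at $q$, then Theorem \ref{Thm main} gives $q\geq0$ and $q\leq0$. So they span $\Q^*$, and $N$ of them form a basis. The maximum of their absolute values is a norm on $\Q$, and all norms on $\Q$ are equivalent.
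\end{proof}

\appendix

\section{Measurements on an arbitrary exterior open set}\label{App}

The data in Lemma \ref{Lem exp} move off to infinity. A variant closer to \cite{Kry19} keeps them in a prescribed set.

\begin{prop}
Let $W\subset\Omega_e$ be nonempty and open. Theorem \ref{Thm main} remains true if \eqref{order} is required only for $g,h\in C_c^\infty(W)$.
\end{prop}

\begin{proof}
Let $X$ be the closure of $K(C_c^\infty(W))$ in $C(\overline\Omega)$. Once we know that $X=C(\overline\Omega)$, the proofs of Theorems \ref{Thm Runge} and \ref{Thm main} apply with all data in $C_c^\infty(W)$.

Fix an open ball $B\subset W$ and a point $y\in B$. Take $g=(\Delta^k\rho_\delta)(\cdot-y)$, where $\rho_\delta$ is a standard mollifier, and let $\delta\to0$. By \eqref{iterate}, $X$ contains $\tau^{n/2+s+k}$ for all integers $k\geq0$, where $\tau(x)=|x-y|^{-2}$. The values of $\tau$ on $\overline\Omega$ lie in a compact interval of $(0,\infty)$. For $t>0$, approximate $\tau^{-n/2-s}e^{-t/\tau}$ uniformly on this interval by polynomials in $\tau$. It follows that $e^{-t|x-y|^2}\in X$.

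Since $B$ is convex, the product of two Gaussians centered in $B$ is a multiple of a Gaussian centered in $B$. So these Gaussians span an algebra. It vanishes nowhere, and it separates points because $B$ lies in no hyperplane. The Stone--Weierstrass theorem gives $X=C(\overline\Omega)$.
\end{proof}

\begin{thebibliography}{DNPV12}

\bibitem[BS26]{BS26}
David Berger and Ren\'e L. Schilling.
\newblock On the unique continuation principle for a class of translation invariant nonlocal operators.
\newblock arXiv:2604.02357, 2026.

\bibitem[CMR20]{CMR20}
Giovanni Covi, Keijo M\"onkk\"onen, and Jesse Railo.
\newblock Unique continuation property and Poincar\'e inequality for higher order fractional Laplacians with applications in inverse problems.
\newblock arXiv:2001.06210, 2020.

\bibitem[DNPV12]{DNPV12}
Eleonora Di Nezza, Giampiero Palatucci, and Enrico Valdinoci.
\newblock Hitchhiker's guide to the fractional Sobolev spaces.
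\newblock {\em Bull. Sci. Math.}, 136(5):521--573, 2012.

\bibitem[DSV17]{DSV17}
Serena Dipierro, Ovidiu Savin, and Enrico Valdinoci.
\newblock All functions are locally $s$-harmonic up to a small error.
\newblock {\em J. Eur. Math. Soc.}, 19:957--966, 2017.

\bibitem[FO20]{FO20}
Ali Feizmohammadi and Lauri Oksanen.
\newblock An inverse problem for a semi-linear elliptic equation in Riemannian geometries.
\newblock {\em J. Differential Equations}, 269, 2020. arXiv:1904.00608.

\bibitem[GSU20]{GSU20}
Tuhin Ghosh, Mikko Salo, and Gunther Uhlmann.
\newblock The Calder\'on problem for the fractional Schr\"odinger equation.
\newblock {\em Anal. PDE}, 13(2):455--475, 2020.

\bibitem[HL19]{HL19}
Bastian Harrach and Yi-Hsuan Lin.
\newblock Monotonicity-based inversion of the fractional Schr\"odinger equation I. Positive potentials.
\newblock {\em SIAM J. Math. Anal.}, 51(4):3092--3111, 2019.

\bibitem[HL20]{HL20}
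Bastian Harrach and Yi-Hsuan Lin.
\newblock Monotonicity-based inversion of the fractional Schr\"odinger equation II. General potentials and stability.
\newblock {\em SIAM J. Math. Anal.}, 52(1):402--436, 2020.

\bibitem[HL26]{HL26}
Bastian Harrach and Yi-Hsuan Lin.
\newblock The Calder\'on problem for the fractional Schr\"odinger equation at a single point.
\newblock arXiv:2610.36253, 2026.

\bibitem[IM20]{IM20}
Joonas Ilmavirta and Keijo M\"onkk\"onen.
\newblock Unique continuation of the normal operator of the X-ray transform and applications in geophysics.
\newblock {\em Inverse Problems}, 36, 2020. arXiv:1909.05585.

\bibitem[Kry19]{Kry19}
N.~V. Krylov.
\newblock On the paper ``All functions are locally $s$-harmonic up to a small error'' by Dipierro, Savin, and Valdinoci.
\newblock {\em J. Funct. Anal.}, 277, 2019. arXiv:1810.07648.

\bibitem[Lin22]{Lin22}
Yi-Hsuan Lin.
\newblock Monotonicity-based inversion of fractional semilinear elliptic equations with power type nonlinearities.
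\newblock {\em Calc. Var. Partial Differential Equations}, 61, 2022. References are to the preprint, arXiv:2005.07163.

\bibitem[LL20]{LL20}
Ru-Yu Lai and Yi-Hsuan Lin.
\newblock Inverse problems for fractional semilinear elliptic equations.
\newblock arXiv:2004.00549, 2020.

\bibitem[LLLS21]{LLLS21}
Matti Lassas, Tony Liimatainen, Yi-Hsuan Lin, and Mikko Salo.
\newblock Inverse problems for elliptic equations with power type nonlinearities.
\newblock {\em J. Math. Pures Appl.}, 145:44--82, 2021.

\bibitem[McL00]{McL00}
William McLean.
\newblock {\em Strongly elliptic systems and boundary integral equations}.
\newblock Cambridge University Press, 2000.

\bibitem[Rie38]{Rie38}
Marcel Riesz.
\newblock Int\'egrales de Riemann--Liouville et potentiels.
\newblock {\em Acta Sci. Math. (Szeged)}, 9:1--42, 1938.

\bibitem[ROS14]{ROS14}
Xavier Ros-Oton and Joaquim Serra.
\newblock The Dirichlet problem for the fractional Laplacian: regularity up to the boundary.
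\newblock {\em J. Math. Pures Appl.}, 101(3):275--302, 2014.

\end{thebibliography}

\end{document}
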